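\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bS}{\mathbb S}
\newcommand{\G}{\mathrm G}
\newcommand{\A}{\mathrm A}
\newcommand{\B}{\mathrm B}
\newcommand{\rC}{\mathrm C}
\newcommand{\rH}{\mathrm H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\bq}{\mathbf q}
\newcommand{\DT}{\mathrm{DT}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\res}{\mathrm{res}}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{Donaldson-Thomas transformations of moduli spaces of
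$\G$-local systems: the non-admissible surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\begin{abstract}
A split semi-simple adjoint group $\G$ and a decorated surface $\bS$ determine a cluster
Poisson variety $\cX_{\G,\bS}$. Its Donaldson-Thomas transformation is a priori given by
formal power series. Goncharov and Shen identified it with an explicit birational map
$\rC_{\G,\bS}$ when $\bS$ is admissible, and conjectured that the hypothesis can be
dropped. The hypothesis excludes all closed surfaces with one puncture.

We prove the conjecture for every $\G$ and every $\bS$ which has a triangulation without
self-folded triangles. We also prove that the quantum DT-transformation is rational in
all these cases, although it need not be a cluster transformation.

For a closed surface with one puncture and a simple group $\G$ we calculate the classical
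DT-series itself, and show that the same formula gives the DT-transformation of the dual
$\cA$-space. The only exception is the known one, type $\A_1$ on the torus.

The proofs use a tropical Ptolemy inequality for quadruples of flags, and a restriction
homomorphism for quantum DT-series on infinite cyclic covers.
\end{abstract}

\section{Introduction}

\subsection{Summary}

Let $\bS$ be a connected decorated surface of genus $g$ with $\mu>0$ marked points. These
are the punctures and the special points on the boundary, at least one on each boundary
circle. As in \cite[Section 9]{GS1}, we assume throughout that $\bS$ has an ideal
triangulation without self-folded triangles. The only triangulable surface left out is
the punctured disc with one special point.

Let $\G$ be a split semi-simple adjoint group, and $\G'$ its simply connected cover. The
space $\cX_{\G,\bS}$ of framed $\G$-local systems and the space $\cA_{\G',\bS}$ of
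decorated twisted $\G'$-local systems carry cluster structures \cite{FG,GS2}. Both have
a birational automorphism
\[
\rC_{\G,\bS}=r_\bS\circ *\circ\mathbf w_0 .
\]
Here $r_\bS$ shifts the special points by one along each boundary circle, $*$ comes from
the diagram automorphism $-w_0$ of $\G$, and $\mathbf w_0$ is the action of the longest
element $w_0$ of the Weyl group $W$ at all the punctures.

On the other hand, a seed $\bq$ has a quantum DT-series $\E_\bq$ and a DT-transformation
\[
\DT_\bq=\Ad_{\E_\bq}\circ\Sigma,\qquad \Sigma(X_v)=X_{-v}.
\]
We define $\E_\bq$ by its initial data, following Kontsevich and Soibelman \cite{KS2};
see Section \ref{s:init}. This definition applies to groups which are not simply-laced
as well.

The surface $\bS$ is \emph{admissible} unless it is a closed surface with one puncture,
or a torus with one hole and one special point. For admissible $\bS$, Goncharov and Shen
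proved that the DT-transformation is a cluster transformation, equal to $\rC_{\G,\bS}$.
This is \cite[Theorem 1.3]{GS1} for $\mathrm{PGL}_m$, and \cite{GS2} for any $\G$. They
conjectured that the equality holds without admissibility
\cite[Conjecture 1.13]{GS1}. One cannot prove this by finding a sequence of mutations:
for $\mathrm{PGL}_2$ on a closed surface with one puncture there is none.

\begin{theorem}\label{t:main}
For any $\G$ and $\bS$, the quantum DT-transformation of $\cX_{\G,\bS}$ is rational. At
$q=1$ one has
\[
\DT_{\G,\bS}=\rC_{\G,\bS}.
\]
\end{theorem}

We prove Theorem \ref{t:main} in Section \ref{s:cover}. For the non-admissible surfaces,
formula \eqref{e:explicit} expresses the quantum transformation through quantum cluster
variables of a cover.

If $\G$ is simply-laced, the seeds are quivers, and the original definition of the
DT-series \cite{KS1} requires a potential. It leads to the same transformation.

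\begin{theorem}\label{t:pot}
Let $\G$ be simply-laced, let $\mu=1$, and let $\bq$ be a quiver assigned to a
triangulation of $\bS$. For any non-degenerate potential on $\bq$, the
Kontsevich-Soibelman series is the product of $\E_\bq$ and a central series. So Theorem
\ref{t:main} holds for the DT-transformation of the corresponding 3d Calabi-Yau category.
\end{theorem}

The only property of the Kontsevich-Soibelman series which we use is the wall-crossing
formula for a mutation. Theorem \ref{t:pot} is proved in Section \ref{s:rigid}.

\medskip
A central factor of the DT-series is invisible on $\cX_{\G,\bS}$. It is seen by the
series $F_j$ of Section \ref{s:F}, which determine $\E_\bq$ at $q=1$, and hence the whole
cluster scattering diagram. For $g\geq1$, fill in the punctures and holes of $\bS$, and
choose a surjection from the fundamental group of the resulting closed surface to $\Z$.
It defines an infinite cyclic cover $\widehat\bS$ of $\bS$, and cyclic covers $\bS_M$ of
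degree $M$. The latter are admissible for $M\geq 2$.

\begin{theorem}\label{t:A}
Let $\bS$ be a closed surface with one puncture. Let $\G$ be simple, and not of type
$\A_1$ if $g=1$. Then:

i) For large $M$, the series $F_j$ for $\bS$ are obtained from the $F$-polynomials of the
cluster transformation $\rC_{\G,\bS_M}$ by identifying the variables lying over the same
vertex.

ii) The DT-transformation of $\cA_{\G',\bS}$ is $*\circ w_0$.
\end{theorem}

The exception is necessary. For type $\A_1$ on the torus, the two maps in ii) differ by
the factor $4$ on each coordinate \cite{MQ}.

\paragraph{An application to theta functions.}
Conjecture 1.16 of \cite{GS1} relates rationality of the DT-transformation to regularity
of the canonical basis. For our spaces both properties hold.

\begin{corollary}\label{c:theta}
For any $\G$ and $\bS$, all theta functions \cite{GHKK} on $\cX_{\G,\bS}$, and on the
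related cluster variety with principal coefficients, are Laurent polynomials in every
cluster coordinate system.
\end{corollary}

Theorem \ref{t:A} and Corollary \ref{c:theta} are proved in Section \ref{s:central}.
They are statements at $q=1$ only. We do not discuss for which $\G$ the
DT-transformation of a non-admissible surface is cluster.

\subsection{Earlier work and the scheme of the proof}

\paragraph{The group $\mathrm{PGL}_2$.}
Zhou \cite{Z} studied the punctured torus by folding scattering diagrams. Mandel and Qin
\cite{MQ} compared the scattering diagram of a once-punctured closed surface with that of
a cover, in any genus. Their results contain the classical part of Theorem \ref{t:main},
and Theorem \ref{t:A}, in type $\A_1$. Chen, Mandel and Qin \cite{CMQ} made the
comparison with the stability scattering diagram. Mou \cite{M} proved Theorem
\ref{t:pot} for the Markov quiver, and its analog for quivers with a reddening sequence.
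The statement for general quivers was conjectured in \cite[Conjecture 3.3.4]{KS2}.

We take two ideas from these papers: restriction from a cover at $q=1$
\cite{Z,MQ,CMQ}, and the use of mutations to constrain the initial data \cite{M}.

\paragraph{The proof.} There are three steps.
\begin{enumerate}
\item A series which obeys the wall-crossing formula along all flips equals $\E_\bq$ up
to a central factor. Indeed, any extra initial datum gives a tropical point of the
$\cA$-space with non-negative coordinates in every triangulation. A Ptolemy inequality
forces such a point to be central. The inequality is a tropical form of the positivity of
cross-ratios \cite{MZ,BGLPW}; the essential point for us is its equality case.
\item We produce such a series from $\widehat\bS$. Identifying the variables is not
compatible with the quantum commutator. It becomes compatible after a twist by a quadratic
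form, reminiscent of the dimensions of attracting cells for torus actions on quiver moduli
\cite{BF}.
\item A non-trivial central factor would give a divisor in the moduli space with special
properties. Two dimension counts rule it out.
\end{enumerate}

\section{The DT-series of a seed}

The material of this section is essentially known \cite{KS2,GHKK,K,M}. We give the
arguments since we need the quantum skew-symmetrizable case.

\subsection{Initial data}\label{s:init}

A \emph{seed} $\bq$ consists of a lattice $\Lambda$ with a basis $\{e_i\}_{i\in I}$, a
skew-symmetric integral form, and positive integers $d_i$, such that the numbers
$\varepsilon_{ij}=(e_i,e_j)/d_j$ are integers. Vertices $i,j\in I$ are \emph{adjacent} if
$\varepsilon_{ij}\neq0$. We allow $I$ to be infinite, provided that every vertex has
finitely many neighbours. Let $\Lambda^+$ be the set of non-zero vectors $n=\sum n_ie_i$
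with all $n_i\geq0$. The degree of $n$ is $\sum n_i$. We call $n$ \emph{central} if
$(n,\Lambda)=0$, and \emph{basic} if it is a multiple of some $e_i$.

Enlarge $\Lambda$ to $\Lambda_{\mathcal P}=\Lambda\oplus\bigoplus_j\Z f_j$, with
$(e_i,f_j)=d_j\delta_{ij}$ and $(f_i,f_j)=0$. Its quantum torus has the relations
$X_vX_w=q^{(v,w)}X_{v+w}$. Set $X_i=X_{e_i}$ and $B_j=X_{f_j}$. Put
$[l]=(q^l-q^{-l})/(q-q^{-1})$ and $t_n=X_n/(q-q^{-1})$. Then
\begin{equation}\label{e:bracket}
[t_n,t_m]=[(n,m)]\,t_{n+m},\qquad [t_n,X_v]=[(n,v)]\,X_{n+v}.
\end{equation}
These formulas define a pronilpotent Lie algebra $\prod_{n\in\Lambda^+}R\,t_n$, acting on
the completed quantum torus. Here $R$ may be any commutative $\Q[q^{\pm1}]$-algebra in
which the $[l]$, $l>0$, are invertible. By default it is the local ring of
$\Q[q^{\pm1}]$ at $q=1$, so that we can set $q=1$. Denote the corresponding group by
$\cG_\bq$. The \emph{support} of $\gamma\in\cG_\bq$ is the set of $n$ occurring in
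$\log\gamma$.

Given a linear function $\theta:\Lambda\to\R$, there is a unique factorization
\[
\gamma=\gamma^\theta_-\,\gamma^\theta_0\,\gamma^\theta_+
\]
with factors supported on $\theta<0$, $\theta=0$ and $\theta>0$. The \emph{initial datum}
$\Omega_n(\gamma)$ is the coefficient of $t_n$ in $\log\gamma_0^\theta$ for
$\theta=(n,\cdot)$. It is zero for $n\notin\Lambda^+$. By the Campbell-Hausdorff formula,
\begin{equation}\label{e:tri}
\Omega_n(\gamma)\,t_n=(\log\gamma)_n+\text{a Lie polynomial in the components of
$\log\gamma$ of smaller degree}.
\end{equation}
So the initial data determine $\gamma$, and can be prescribed arbitrarily.

Consider the quantum dilogarithm series
\[
\Psi(\pm e_k)=\exp\sum_{l\geq1}\frac{(-1)^{l+1}}{l\,[ld_k]}\,t_{\pm le_k}.
\]

\begin{definition}
The DT-series $\E_\bq\in\cG_\bq$ is defined by
$\Omega_{le_k}(\E_\bq)=\Omega_{le_k}(\Psi(e_k))$ for all $k,l$, and $\Omega_n(\E_\bq)=0$
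for non-basic $n$.
\end{definition}

Two properties follow from \eqref{e:tri} by induction on the degree. The terms of
$\log\E_\bq$ which involve only a subset $J\subset I$ form the logarithm of the DT-series
of the subseed on $J$. And if $n$ is in the support of $\E_\bq$, then the set
$\{i: n_i>0\}$ is connected.

\begin{lemma}\label{l:mult}
i) Let $\psi$ be supported on positive multiples of a vector $m$ not proportional to $n$.
Then $\Omega_n(\psi\gamma)=\Omega_n(\gamma)$ if $(n,m)\leq0$, and
$\Omega_n(\gamma\psi)=\Omega_n(\gamma)$ if $(n,m)\geq0$.

ii) Let $Z=\exp\sum c_nt_n$ be supported on central vectors. Then
$\Omega_n(\gamma Z)=\Omega_n(\gamma)+c_n$.
\end{lemma}

\begin{proof}
Let $\theta=(n,\cdot)$. If $m'+m''=n$ and $\theta(m')=0$, then $(m',m'')=0$. So the
coefficient of $t_n$ in the logarithm is additive on the subgroup supported on
$\theta=0$. In each case of the Lemma the factor $\gamma_0^\theta$ is either unchanged or
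multiplied by $\psi$ or $Z$.
\end{proof}

\subsection{The wall-crossing formula}

The seed $\bq'$ obtained by the mutation at $k$ is realized in $\Lambda$ by either of the
two bases
\[
e_k^\pm=-e_k,\qquad e_i^\pm=e_i+[\pm\varepsilon_{ik}]_+e_k\quad(i\neq k),
\]
where $[x]_+=\max(x,0)$. The isometry $\tau(v)=v+d_k^{-1}(v,e_k)e_k$ takes $e_i^-$ to
$e_i^+$. Given $\gamma'\in\cG_{\bq'}$, denote by $\gamma^\pm$ its two realizations. We
say that $\gamma\in\cG_\bq$ and $\gamma'$ \emph{obey the wall-crossing formula} if
\begin{equation}\label{e:wc}
\Psi(e_k)^{-1}\gamma=\gamma^+\,\Psi(-e_k)^{-1},\qquad
\gamma\,\Psi(e_k)^{-1}=\Psi(-e_k)^{-1}\gamma^- .
\end{equation}
Each side is calculated in its own group, and the logarithms are required to coincide.
The second identity is the first one for the inverse mutation.

Assign to a vector $n$ the coordinates $a_i=d_in_i$. Mutate them by the tropical exchange
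relation
\begin{equation}\label{e:trop}
a_k'=-a_k+\min\Big(\sum_j[\varepsilon_{kj}]_+a_j,\ \sum_j[-\varepsilon_{kj}]_+a_j\Big),
\qquad a_i'=a_i\quad(i\neq k).
\end{equation}
Let $n'$ be the vector for the seed $\bq'$ with the coordinates $a'_i$. The map
$n\mapsto n'$ is a bijection, and takes the multiples of each basis vector onto the
multiples of the corresponding basis vector.

\begin{lemma}\label{l:transport}
Assume \eqref{e:wc}. Then $\Omega_{le_k}(\gamma)=\Omega_{le_k}(\Psi(e_k))$, and similarly
for $\gamma'$. If $n$ is not a multiple of $e_k$, then
$\Omega_{n'}(\gamma')=\Omega_n(\gamma)$.
\end{lemma}

\begin{proof}
Each series in \eqref{e:wc} is supported on the intersection of two positive cones, which
contains no multiple of $e_k$. This gives the first claim. By Lemma \ref{l:mult},
$\Omega_n(\gamma)=\Omega_n(\gamma^\pm)$ if $\pm(n,e_k)\leq0$. In the basis
$\{e_i^\pm\}$ the $k$-th coordinate of $n$ is
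$a_k^\pm=-a_k+\sum_j[\mp\varepsilon_{kj}]_+a_j$. Since $a_k^+-a_k^-=(n,e_k)$, our choice
of the sign selects the minimum.
\end{proof}

\begin{proposition}\label{p:wc}
The series $\E_\bq$ and $\E_{\bq'}$ obey the wall-crossing formula.
\end{proposition}

\begin{proof}
Set $\beta^+=\Psi(e_k)^{-1}\E_\bq$ and $\beta^-=\E_\bq\Psi(e_k)^{-1}$. Their supports
contain no multiples of $e_k$. We claim that $\beta^\pm$ is supported on the semigroup
\[
C^\pm=\Big\{n\in\Lambda^+: n_k\leq\sum_i[\pm\varepsilon_{ik}]_+n_i\Big\}.
\]
Use induction on $\sum_{i\neq k}n_i$. If $\pm(n,e_k)\leq0$ and $n\notin C^\pm$, then
$\Omega_n(\beta^\pm)=\Omega_n(\E_\bq)=0$, and the Lie polynomial in \eqref{e:tri} vanishes
by induction. So $n$ does not occur in $\log\beta^\pm$. If $\pm(n,e_k)>0$, apply the case
just proved to $\beta^\mp$, and use
$\log\beta^\pm=\Ad_{\Psi(e_k)}^{\mp1}\log\beta^\mp$. For $\pm(m,e_k)>0$ this conjugation
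takes $t_m$ to a combination of the $t_{m+le_k}$ with
$0\leq l\leq\pm\sum_i\varepsilon_{ik}m_i$. If $m\in C^\mp$, these vectors lie in $C^\pm$.
The claim follows.

Therefore $\gamma^+=\beta^+\Psi(-e_k)$ and $\gamma^-=\Psi(-e_k)\beta^-$ lie in the groups
of the bases $\{e_i^\pm\}$. The difference equation for the quantum dilogarithm gives
$\Ad_{\Psi(e_k)}\Ad_{\Psi(-e_k)}X_v=X_{\tau^{-1}v}$, see \cite[Section 2]{GS1}. Hence
$\tau(\gamma^-)=\gamma^+$. So the $\gamma^\pm$ realize one element of $\cG_{\bq'}$. By
Lemma \ref{l:transport} it has the initial data of $\E_{\bq'}$.
\end{proof}

\subsection{The series $F_j$}\label{s:F}

At $q=1$, define power series $F_j(\gamma)$ in the $X_i$ by
$\Ad_\gamma B_j=B_jF_j(\gamma)$. They determine $\gamma$. Set $F_j=F_j(\E_\bq)$. The
vectors $e_i+\sum_j\varepsilon_{ij}f_j$ are orthogonal to $\Lambda$, so the corresponding
monomials are fixed by $\cG_\bq$. The $\cA$-space is obtained by setting them equal to
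$1$, with $A_j=B_j^{-1}$. Thus
\begin{equation}\label{e:DTF}
\DT^*X_i=X_i^{-1}\prod_jF_j^{\varepsilon_{ij}},\qquad
\DT^*A_j=A_j^{-1}\,p^*F_j,\qquad\text{where } p^*X_i=\prod_jA_j^{\varepsilon_{ij}}.
\end{equation}

\begin{lemma}\label{l:pos}
For any $\theta$, the series $F_j((\E_\bq)_0^\theta)$ have non-negative coefficients. In
particular, so do the $F_j$.
\end{lemma}

\begin{proof}
Each coefficient depends on a finite subseed, so assume that $I$ is finite. At $q=1$ the
element $\E_\bq$ is the path-ordered product from the negative chamber to the positive
chamber in the cluster scattering diagram with principal coefficients
\cite[Section 1.2]{GHKK}. The tangent cones at $\theta$ of the walls through $\theta$ form
a consistent diagram, for which this product is $(\E_\bq)_0^\theta$. Its wall functions
have non-negative coefficients \cite[Theorem 1.13]{GHKK}.

In any consistent diagram, the sums over broken lines are related by the path-ordered
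products \cite{CPS}, \cite[Theorem 3.5]{GHKK}. The exponent of $B_j$ lies in the negative
chamber, so a broken line with this initial exponent which ends there cannot bend
\cite[proof of Proposition 3.8]{GHKK}. Hence $B_jF_j((\E_\bq)^\theta_0)$ is the sum over
the broken lines ending at a point of the positive chamber. Each has a positive
coefficient.
\end{proof}

\begin{lemma}\label{l:cluster}
Suppose that a finite seed $\bq$ has a cluster DT-transformation in the sense of
\cite{GS1}. Then it equals $\DT_\bq$. The elements $\Ad_{\E_\bq}B_j$ are Laurent
polynomials, with the same Newton polytopes as $B_jF_j$. The polynomials $F_j$ are
pairwise coprime.
\end{lemma}

\begin{proof}
Realize the sequence of mutations by bases $\bq=\bq_0,\dots,\bq_m$ of $\Lambda$, as in
\cite[Section 4.1]{GS1}. By sign-coherence \cite[Corollary 5.5]{GHKK}, the vector $v_s$
mutated at step $s$ lies in $\epsilon_s\Lambda^+$ for a sign $\epsilon_s$, and we use the
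realization with this sign. The last basis is $\{-e_i\}$. Take $\theta$ negative on
$\Lambda^+$, and set $H_s=(\E_{\bq_s})_-^\theta$. Then $H_0=\E_\bq$ and $H_m=1$.
Proposition \ref{p:wc} gives $H_{s-1}=\Psi(\epsilon_sv_s)^{\epsilon_s}H_s$. So $\E_\bq$ is
the product of the dilogarithms along the sequence, and $\DT_\bq$ is the quantum cluster
transformation.

Thus $\Ad_{\E_\bq}B_j$ is a quantum cluster variable with principal coefficients. It is a
Laurent polynomial \cite{BZ2}. The exchange relations are subtraction free, so they give
the same recursion for the quantum and the classical Newton polytopes.

Now let $q=1$. The $A_j'=B_jF_j$ form a cluster in the upper cluster algebra $U$ with
principal coefficients. Suppose that a non-constant polynomial $P$ divides $F_j$ and
$F_k$, $j\neq k$. Let $f$ be $P^{-1}$ times a high power of $\prod A_i$. Then $fA_j'$ and
$fA_k'$ lie in $U$. The cluster $\{A_i'\}$ and each of its neighbours contain $A_j'$ or
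$A_k'$, so $f$ is a Laurent polynomial in all of them. By \cite[Corollary 1.9]{BFZ},
$f\in U$. But $f$ is not a Laurent polynomial in the initial cluster.
\end{proof}

\section{Flips and the tropical Ptolemy inequality}

\subsection{Cluster structure of the moduli spaces}\label{s:facts}

Let $r$ be the rank of $\G$, $N$ the length of $w_0$, $\rH$ the Cartan group, and $\rho$
the sum of the fundamental weights. We use the following facts from \cite{FG,GS2}.

\begin{enumerate}
\item[(S1)] \emph{Triangles.} An apex of a triangle and a reduced word for $w_0$ define a
seed, with $r$ frozen vertices on each side. The vertices off the base are arranged in
levels, one for each simple root $\alpha$, running from one lateral side to the other.
Each letter $\alpha$ gives an arrow between consecutive vertices of the level $\alpha$,
whose direction around the apex is fixed by the orientation. If the letter nearest to a
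lateral side is $\alpha$, the vertex of level $\alpha$ on this side has just one neighbour
off this side and the base, the next vertex of its level.

Amalgamating over an ideal triangulation $\cT$, and deleting the vertices on the boundary
of $\bS$, one gets a seed for $\cX_{\G,\bS}$. We call it a \emph{triangulation seed}.

\item[(S2)] \emph{Quadrilaterals.} The seeds of a quadrilateral, with its frozen vertices
retained, give coordinates on the space $\mathrm{Conf}_4(\cA)$ of quadruples of decorated
flags. For any two choices of the diagonal, apexes and words, they are related by
mutations at the non-frozen vertices. The product of the coordinates on an edge with
decorated flags $\A,\A'$ is $\pm\lambda(\A,\A')$. Here $\lambda$ is the invariant pairing
of the highest weight vectors defined by $\A$ and $\A'$ in the self-dual representation
$V_\rho$.

\item[(S3)] \emph{Positivity.} Up to reversing the order, write the underlying
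configuration of flags as $(\B^+,v^{-1}\B^-,\B^-,u\B^-)$, where $u$ and $v$ are products
$x_{\alpha_1}(s_1)\cdots x_{\alpha_N}(s_N)$ along reduced words for $w_0$. We call $s_k$
a \emph{parameter of type $\alpha_k$}. Conjugating by $\rH$, make one parameter of each
type equal to $1$. Then the remaining parameters and the non-frozen coordinates $p^*X_i$
are subtraction free functions of each other.

\item[(S4)] \emph{Charts.} If $\bS$ has no boundary, the torus $\cX_\bq$ of a
triangulation seed is an open substack of $\cX_{\G,\bS}$. On it the two flags at the ends
of every edge are transversal. Whenever the flags on an edge $E$ are transversal, one can
reglue the local system along $E$ by the element $\rho^\vee(s)$ of their common
stabilizer. On $\cX_\bq$ this multiplies the coordinates on $E$ by $s$ and fixes the rest.

\item[(S5)] \emph{Admissible surfaces.} If $\bS$ is admissible, $\rC_{\G,\bS}$ is the
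cluster DT-transformation of $\cX_{\G,\bS}$. If $\bS$ also has no boundary, the same
cluster transformation acts on $\cA_{\G',\bS}$ as $*\circ\mathbf w_0$.
\end{enumerate}

By (S5) and Lemma \ref{l:cluster}, Theorem \ref{t:main} holds for admissible surfaces.
\emph{From now on $\bS$ has one marked point and $g\geq1$.} Then no triangulation has a
self-folded triangle. Every internal edge $E$ is the diagonal of a quadrilateral $Q_E$,
and can be flipped.

\subsection{Mutations inside a quadrilateral commute with gluing}

Two sides of $Q_E$ may be the same edge of $\cT$. They cannot be adjacent sides, since
their common vertex would be a puncture of valency at most two. We have to check that
gluing opposite sides cancels no arrows.

\begin{lemma}\label{l:glue}
Let $i,j$ be frozen vertices on opposite sides of a quadrilateral. After any sequence of
mutations, $\varepsilon_{ik}\varepsilon_{jk}\geq0$ for every non-frozen $k$.
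\end{lemma}

\begin{proof}
Let the sides be $12$ and $34$. Take the diagonal $13$, the apex $1$ in the triangle
$123$, and the apex $3$ in the triangle $341$. Choose words whose letters nearest to $12$
and $34$ are the levels of $i$ and $j$. By (S1), each of the rows $(\varepsilon_{ik})_k$
and $(\varepsilon_{jk})_k$ has one non-zero entry. The rotation by $\pi$ exchanges the
two triangles, so these entries have the same sign.

Changing the sign of the form if necessary, we see that both rows are among the rows of
the principal coefficients at this seed. So in any other seed $\varepsilon_{ik}$ and
$\varepsilon_{jk}$ are entries of the same $c$-vector. The Lemma follows from
sign-coherence.
\end{proof}

A basis vector of the amalgamated seed is the sum of the basis vectors which are glued.
By the Lemma, the function $[\,\cdot\,]_+$ in the mutation formulas is additive on these
sums. So the mutations inside $Q_E$, both of the bases and of the tropical points
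\eqref{e:trop}, can be calculated before gluing. The same is true on the covers of $\bS$.

\subsection{The Ptolemy inequality}

Let $a$ be an integral tropical point of $\mathrm{Conf}_4(\cA)$, with the mutation rule
\eqref{e:trop}. For a side or diagonal $bc$, let $\ell_{bc}$ be the sum of the coordinates
of $a$ on this edge, in a triangulation containing it.

\begin{proposition}\label{p:ptolemy}
One has
\[
\ell_{13}+\ell_{24}\leq\min(\ell_{12}+\ell_{34},\ \ell_{14}+\ell_{23}).
\]
The three sums are equal if and only if $\sum_j\varepsilon_{ij}a_j=0$ for all non-frozen
$i$.
\end{proposition}

\begin{proof}
Take the point over $\R((z))$ with $A_j=z^{a_j}$. Call a Laurent series positive if its
lowest coefficient is. For positive series $\val(f+f')=\min(\val f,\val f')$. So
$\ell_{bc}=\val\lambda(\A_b,\A_c)$ and $\sum_j\varepsilon_{ij}a_j=\val p^*X_i$. By (S3),
the parameters of $u$ and $v$ in all reduced words are positive.

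Rescaling the decorations changes the three sums by the same number. So we may assume that
the decorated flags are $(\A^+,v^{-1}\A^-,\A^-,u\A^-)$, with
$\lambda(\A^+,\A^-)=\pm1$. The three sums become
\[
\val D(vu),\qquad\val D(u),\qquad\val D(v),\qquad\text{where }
D=\prod_\alpha\Delta_{\omega_\alpha,w_0\omega_\alpha}
\]
is the matrix element of $V_\rho$ between the lowest and the highest weight vectors.

For any word, $D(x_{\alpha_1}(s_1)\cdots x_{\alpha_m}(s_m))$ is a polynomial with
non-negative coefficients \cite[Theorem 5.8]{BZ1}. So setting some parameters to zero
cannot decrease its valuation. This proves the inequality. If all $p^*X_i$ have valuation
zero, so do all the parameters, and the three sums are equal.

Conversely, let the three sums be equal. For a reduced word of $w_0$ the polynomial above
is the monomial $\prod s_k^{m_k}$, where $m_k>0$ is the height of the $k$-th positive
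coroot defined by the word. In particular $m_1=m_N=1$. Let $v_\alpha$ be the last
parameter of $v$ in a word ending with $\alpha$, and $u_\alpha$ the first parameter of $u$
in a word beginning with $\alpha$. For any parameter $s$ of $u$ of type $\alpha$, in any
reduced word,
\[
\val D(v)=\val D(vu)\leq\val D(vx_\alpha(s))=\val D(v)+\val(1+s/v_\alpha).
\]
Hence $\val s\geq\val v_\alpha$. Symmetrically, every parameter of $v$ of type $\alpha$
has valuation at least $\val u_\alpha$. It follows that $\val u_\alpha=\val v_\alpha$.
Conjugating by $\rH$, make these numbers zero. Then all parameters have non-negative
valuations, and we can set $z=0$.

We get a real totally non-negative element $\bar u$. It lies in a unique Lusztig cell
$\mathrm U_{>0}(w)$, $w\in W$ \cite[Section 2]{L}. For every $\alpha$ it is the product of
$x_\alpha(\bar u_\alpha)$, with $\bar u_\alpha>0$, and a totally non-negative element. So
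every simple reflection is a left descent of $w$, and $w=w_0$. Therefore
$D(\bar u)\neq0$, and all parameters of $u$ have valuation zero. The same holds for $v$.
By (S3), $\val p^*X_i=0$.
\end{proof}

\section{Flips determine the DT-series up to a central factor}\label{s:rigid}

Let $\bq$ be a triangulation seed. A sequence of mutations starting at $\bq$ is
\emph{local} if it can be cut into pieces, each of which begins at a triangulation seed
and stays inside one of its quadrilaterals. An element $\gamma\in\cG_\bq$ is
\emph{compatible with flips} if, along every local sequence, it is the first term of a
sequence of elements in which consecutive terms obey the wall-crossing formula.

\begin{theorem}\label{t:rigid}
If $\gamma$ is compatible with flips, then $\gamma=\E_\bq Z$, where $Z$ is supported on
central non-basic vectors.
\end{theorem}

\begin{proof}
Every vertex lies inside some quadrilateral. So by Lemma \ref{l:transport}, $\gamma$ and
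$\E_\bq$ have the same initial data at the basic vectors. By Lemma \ref{l:mult} ii), it
remains to show that a non-basic $n$ with $\Omega_n(\gamma)\neq0$ is central.

Transport $n$ along local sequences by the rule \eqref{e:trop}. It stays non-basic, and by
Lemma \ref{l:transport} its initial datum stays non-zero. So its coordinates $a_j$ stay
non-negative. For an internal edge $E$ put $\ell(E)=\sum_{j\in E}a_j$. On the boundary
edge, if there is one, set all coordinates equal to zero.

Among the triangulation seeds reached by local sequences, choose one where the
non-negative integer $\sum_E\ell(E)$ is minimal. Flipping $E$ to $E'$ does not affect the
other edges, so $\ell(E)\leq\ell(E')$. Proposition \ref{p:ptolemy}, applied to $Q_E$,
gives
\begin{equation}\label{e:sum}
4\ell(E)\leq2\big(\ell(E)+\ell(E')\big)\leq(\ell_{12}+\ell_{34})+(\ell_{14}+\ell_{23}).
\end{equation}
Sum over all internal edges $E$. Each internal edge occurs at most four times on the right.
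So all inequalities \eqref{e:sum} are equalities, and in each quadrilateral the three sums
coincide. By Proposition \ref{p:ptolemy},
$(e_i,n)=\sum_j\varepsilon_{ij}a_j=0$ for every vertex $i$ of the chosen seed.

At each step $n'$ is the image of $n$ under an isometry of lattices. So the original
vector is central too.
\end{proof}

\paragraph{Proof of Theorem \ref{t:pot}.}
A non-degenerate potential can be mutated along any sequence. The series of the mutated
quivers with potential obey the wall-crossing formula \cite[Section 8.4]{KS1}; see also
\cite[Theorem 1.9]{GS1} and \cite[Theorem 4.22]{M}. Apply Theorem \ref{t:rigid} over
their ring of coefficients. \qed

\section{Cyclic covers and the DT-transformation of $\cX_{\G,\bS}$}\label{s:cover}

\subsection{The quantum restriction homomorphism}

A triangulation seed $\bq$ lifts to an infinite seed $\widehat\bq$ on $\widehat\bS$. Let
$\sigma$ generate the deck group. The projection
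$\pi:\widehat\Lambda_{\mathcal P}\to\Lambda_{\mathcal P}$ satisfies
$(\pi v,\pi w)=\sum_{l\in\Z}(\sigma^lv,w)$. All such sums are finite. Define a linear map
of the quantum tori by
\[
\varphi(X_v)=q^{\kappa(v)}X_{\pi v},\qquad \kappa(v)=\sum_{l>0}(v,\sigma^lv).
\]
It is $\sigma$-invariant. It is not multiplicative, but it has the following property.

\begin{lemma}\label{l:tele}
One has $\varphi\big(\sum_{l\in\Z}[X_{\sigma^lv},X_w]\big)=[\varphi(X_v),\varphi(X_w)]$.
\end{lemma}

\begin{proof}
Put $c_l=(\sigma^lv,w)$ and $b_l=\sum_{m\leq l}c_m-\sum_{m>l}c_m$. Then
\[
\kappa(\sigma^lv+w)=\kappa(v)+\kappa(w)+\sum_{m<l}c_m-\sum_{m>l}c_m .
\]
Since $[X_{\sigma^lv},X_w]=(q^{c_l}-q^{-c_l})X_{\sigma^lv+w}$, the left hand side is
\[
q^{\kappa(v)+\kappa(w)}\sum_l\big(q^{b_l}-q^{b_{l-1}}\big)\,X_{\pi v+\pi w}.
\]
The sum telescopes to $q^{(\pi v,\pi w)}-q^{-(\pi v,\pi w)}$.
\end{proof}

Let $\cG^\sigma\subset\cG_{\widehat\bq}$ be the subgroup of $\sigma$-invariant elements
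whose support has finitely many orbits in each degree. By Lemma \ref{l:tele}, the rule
\[
\sum_{l\in\Z}t_{\sigma^ln}\longmapsto q^{\kappa(n)}t_{\pi n}
\]
is a Lie algebra homomorphism, and $\varphi$ intertwines the actions \eqref{e:bracket}.
Exponentiating, we get a homomorphism $\res:\cG^\sigma\to\cG_\bq$ such that
\begin{equation}\label{e:inter}
\Ad_{\res(\gamma)}B_j=\varphi\big(\Ad_\gamma B_{\hat\jmath}\big)
\qquad\text{for any lift $\hat\jmath$ of $j$}.
\end{equation}
The series $\widehat\E=\E_{\widehat\bq}$ is $\sigma$-invariant, and involves only
connected sets of vertices. So it lies in $\cG^\sigma$.

\begin{proposition}\label{p:res}
One has $\res(\widehat\E)=\E_\bq Z$, where $Z$ is supported on central non-basic vectors.
\end{proposition}

\begin{proof}
Consider a mutation in a local sequence, at a vertex $k$ inside a quadrilateral. The lifts
$\hat k$ lie inside different lifts of the quadrilateral, so they are pairwise
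non-adjacent. Mutate at all of them. By Lemma \ref{l:glue}, $\pi$ takes each of the two
mutated bases of $\widehat\Lambda$ to the corresponding mutated basis of $\Lambda$. The
isometry relating the two bases of $\widehat\Lambda$ commutes with $\sigma$, and so
preserves $\kappa$.

The DT-series on $\widehat\bS$ before and after this step satisfy \eqref{e:wc}, with
$\Psi(\pm e_k)$ replaced by $\prod_{\hat k}\Psi(\pm e_{\hat k})$. Indeed, each coefficient
is calculated in a finite subseed, where we apply Proposition \ref{p:wc} finitely many
times. Since $\kappa(le_{\hat k})=0$, the restriction of this product is $\Psi(\pm e_k)$.
So the restrictions of the DT-series obey the wall-crossing formula. Thus
$\res(\widehat\E)$ is compatible with flips, and Theorem \ref{t:rigid} applies.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

Let $\E_M$ and $F^M_j$ be the series for the lift of $\bq$ to $\bS_M$, $M\geq2$. By (S5),
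Lemma \ref{l:cluster} and \eqref{e:DTF},
\begin{equation}\label{e:CM}
\rC_{\G,\bS_M}^*X_i=X_i^{-1}\prod_j(F_j^M)^{\varepsilon_{ij}} .
\end{equation}

\begin{lemma}\label{l:stable}
The element $\Ad_{\widehat\E}B_{\hat\jmath}$ is a Laurent polynomial. For large $M$ the
projection $\widehat\bS\to\bS_M$ identifies it with the corresponding element
$\Ad_{\E_M}B_j$.
\end{lemma}

\begin{proof}
The coordinate $X_i$ depends on the four flags of a quadrilateral. The map $\rC$ replaces
each of them by the flag at the next special point, or by a flag determined by the old one
and the monodromy around the puncture, and applies $*$. So the left hand side of
\eqref{e:CM} is a function of the coordinates in the triangles which touch the
quadrilateral. It is the same function for all large $M$. The $F^M_j$ are pairwise
coprime, so their degrees are bounded independently of $M$. (If $j$ has no neighbours,
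$F^M_j=1+X_j$.) By Lemma \ref{l:cluster} the same bound holds for $\Ad_{\E_M}B_j$.

Each non-initial term of $\Ad_{\E}B_j$ involves a connected set of vertices containing
$j$. So the terms of degree at most $b$ depend only on the subseed within distance $b$
from $j$. For given $b$ and large $M$, these subseeds on $\widehat\bS$ and $\bS_M$ are
isomorphic. The Lemma follows.
\end{proof}

By Proposition \ref{p:res} and \eqref{e:inter},
\begin{equation}\label{e:explicit}
\Ad_{\E_\bq Z}B_j=\varphi\big(\Ad_{\widehat\E}B_{\hat\jmath}\big),
\end{equation}
which is a Laurent polynomial. The monomials $X_i\prod_jB_j^{\varepsilon_{ij}}$ are fixed
by $\cG_\bq$, and $Z$ commutes with the $X_i$. Hence $\Ad_{\E_\bq}X_i$ is a product of a
monomial and integral powers of the elements \eqref{e:explicit}. So $\DT_\bq$ is rational.

Set $q=1$. Then $\varphi$ just identifies the variables over the same vertex. Denote by
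$\overline F_j$ the resulting image of $F_j^M$, for large $M$. Write $Z=\exp\sum c_nt_n$.
Formula \eqref{e:explicit} becomes
\begin{equation}\label{e:FZ}
\overline F_j=F_jZ_j,\qquad Z_j=F_j(Z)=\exp\sum_nc_nd_jn_jX_n .
\end{equation}
The pull-back of local systems $\cX_{\G,\bS}\to\cX_{\G,\bS_M}$ is given in coordinates by
the same identification of variables, and it commutes with $\rC$. So \eqref{e:CM} implies
\[
\rC_{\G,\bS}^*X_i=X_i^{-1}\prod_j\overline F_j^{\,\varepsilon_{ij}}
=X_i^{-1}\prod_jF_j^{\varepsilon_{ij}}=\DT^*X_i .
\]
The second equality holds since $\sum_j\varepsilon_{ij}d_jn_j=0$ for central $n$. By the
wall-crossing formula, the statement passes from $\bq$ to all mutation equivalent seeds
\cite[Theorem 1.10]{GS1}. \qed

\section{The central factor and the DT-transformation of $\cA_{\G',\bS}$}
\label{s:central}

In this section $q=1$.

\subsection{Positivity of the central factor}

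\begin{proposition}\label{p:poly}
The series $F_j$ and $Z_j$ in \eqref{e:FZ} are polynomials.
\end{proposition}

\begin{proof}
Take a central non-basic ray $L$, and let $Z_L=\exp\sum_{n\in L}c_nt_n$. Choose $\theta$
whose zeros in $\Lambda^+$ are exactly the vectors of $L$. For $n\in L$, the coefficient
of $t_n$ in the logarithm is additive on all of $\cG_\bq$, and equals $\Omega_n$. It
vanishes on $\E_\bq$. Therefore
\[
Z_L=\res(\widehat\E)^\theta_0=\res\big(\widehat\E_0^{\,\theta\circ\pi}\big).
\]
By Lemma \ref{l:pos} and \eqref{e:inter}, $F_j(Z_L)$ has non-negative coefficients. So do
$Z_j=\prod_LF_j(Z_L)$ and $F_j$. Both have constant term $1$, and their product is a
polynomial. Hence both are polynomials.
\end{proof}

\paragraph{Proof of Corollary \ref{c:theta}.}
The $F_j$ are polynomials, by Lemma \ref{l:cluster} for admissible surfaces and by
Proposition \ref{p:poly} for the rest. The exponents whose theta functions with principal
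coefficients are Laurent polynomials in every cluster can be detected in one cluster, and
form a monoid \cite[Proposition 7.1, Theorem 7.5]{GHKK}. This monoid contains the exponents
of the $A_j$, and of the frozen variables and their inverses. It contains those of the
$A_j^{-1}$, whose theta functions are $B_jF_j$ by the proof of Lemma \ref{l:pos}. So it is
the whole lattice. The theta functions on the $\cX$-variety are among those with principal
coefficients. \qed

\medskip
In the rest of the section $(\G,\bS)$ is as in Theorem \ref{t:A}, and the ground field is
$\mathbb C$.

\begin{lemma}\label{l:edges}
If $c_n\neq0$, then $n$ has a positive coordinate on every edge of $\cT$.
\end{lemma}

\begin{proof}
Define $\ell(E)$ as in Section \ref{s:rigid}. Since $n$ is central, Proposition
\ref{p:ptolemy} gives, in every quadrilateral,
\[
\ell_{12}+\ell_{13}-\ell_{23}=\ell_{14}+\ell_{13}-\ell_{34}.
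\]
So this quantity is the same for all corners at the puncture. Adding two corners of a
triangle, we see that $\ell(E)$ does not depend on $E$.

Suppose that it is zero. Then $n$ involves only the vertices inside the triangles. The
subseed on these vertices lifts to a disjoint union of its translates. So on this subseed
$\res(\widehat\E)$ and $\E_\bq$ agree, and $c_n=0$.
\end{proof}

\subsection{Two dimension counts}

Let $y:\G^{2g}\to\G$ be the product of $g$ commutators. The stack $\cX_{\G,\bS}$ is the
quotient by $\G$ of the variety of pairs $(x,\B)$, where $x\in\G^{2g}$ and $\B$ is a Borel
subgroup containing the monodromy $y(x)$. One has $\dim\cX_\bq=(2g-1)\dim\G$. Recall that
an element of $\G$ is \emph{regular} if its centralizer has dimension $r$.

\begin{lemma}\label{l:reg}
At the generic point of any irreducible hypersurface $Y\subset\cX_\bq$ the monodromy is
regular.
\end{lemma}

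\begin{proof}
The Cartan part of the monodromy is a regular map of tori $\cX_\bq\to\rH$. It is dominant,
since $y$ is. So it is a surjective homomorphism up to a translation. Hence at the generic
point of $Y$ at most one positive root takes the value $1$.

Suppose that the monodromy there is not regular. Then it is semisimple, with a centralizer
of dimension $r+2$. Such elements have codimension $3$ in $\G$, and each preserves a
one-dimensional variety of flags. So the tuples $x$ coming from the generic points of $Y$
have codimension at most $2$ in $\G^{2g}$.

The map $y$ is smooth at the tuples with a finite centralizer \cite{Go}, so these
contribute codimension at least $3$. Any other tuple lies in $K^{2g}$, where $K$ is the
centralizer of a non-zero semisimple or nilpotent element of the Lie algebra. There are
finitely many such $K$ up to conjugacy. The tuples conjugate into $K^{2g}$ have
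codimension at least $(2g-1)\dim\G/K$. A non-zero adjoint orbit has dimension at least
$2$, and at least $4$ if $r\geq2$. So this codimension is at least $4$, a contradiction.
\end{proof}

\begin{lemma}\label{l:codim}
The locus in $\cX_{\G,\bS}$ where the flags are non-transversal on every edge of $\cT$
has dimension at most $\dim\cX_\bq-2$.
\end{lemma}

\begin{proof}
Fix the relative positions $w_E\neq w_0$ of the flags on the $6g-3$ edges, and let
$c_E\geq1$ be $N$ minus the length of $w_E$. For a triangle $t$, let $c_t$ be the
codimension of the set of triples of flags with the three prescribed relative positions. A
framed local system is given by a triple of flags modulo $\G$ for each triangle, and an
identification of the two pairs of flags for each edge. The stabilizer of the pair on $E$
has dimension $r+c_E$. So our stratum has dimension $\dim\cX_\bq-c$, where
\[
c=\sum_tc_t-\sum_Ec_E .
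\]
Prescribing the positions on two sides $E,F$ of $t$ gives an irreducible variety of
triples, of codimension $c_E+c_F$. So $c_t\geq c_E+c_F$. Averaging over the three pairs of
sides, we get $c\geq\frac13\sum_Ec_E$. Thus $c\geq2$ unless $g=1$ and all $c_E=1$.

In that case $r\geq2$. The reduced words of an element of length $N-1$ contain every simple
reflection, since $\G$ is simple. So the Demazure product of two such elements is $w_0$.
This means that a generic triple with prescribed positions on two sides is transversal on
the third. Hence $c_t\geq3$ for both triangles, and $c\geq3$.
\end{proof}

\subsection{Proof of Theorem \ref{t:A}}

By \eqref{e:FZ}, part i) says that $Z=1$. Suppose not. Then some $Z_j$ is a non-constant
polynomial $P(X)$ with constant term $1$. Its monomials are central. By Lemma
\ref{l:edges}, each of its non-constant monomials has positive degree in the variables of
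each edge. Let $Y\subset\cX_\bq$ be an irreducible component of $\{P=0\}$. Then
$\overline F_j$ vanishes on $Y$.

The variety of pairs formed by a regular element of $\G'$ and a Borel subgroup containing
it is the fibered product of the regular locus and the Cartan group $\rH'$ over $\rH'/W$
\cite[Section 4]{Sl}. So $W$ acts on it by regular automorphisms, and the action descends
to $\G$. Therefore $\rC$ is a regular involution of the open substack where the monodromy
is regular. The same holds on $\bS_M$. By Lemma \ref{l:reg} this substack meets $Y$. Let
$Y'$ be the image of the intersection under $\rC$. It is irreducible, of dimension
$\dim\cX_\bq-1$.

\paragraph{1. The divisor $Y'$ does not meet $\cX_\bq$.}
Let $x\in Y$ have regular monodromy, and suppose that $\rC(x)\in\cX_\bq$. Pull $x$ back to
a point $\tilde x$ for $\bS_M$. All functions \eqref{e:CM} are regular and invertible at
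$\tilde x$. Every vertex has a neighbour, by (S1) and Lemma \ref{l:glue}, and the
polynomials $F^M_k$ are pairwise coprime. So none of them vanishes at $\tilde x$. This
contradicts $\overline F_j(x)=0$.

\paragraph{2. The divisor $Y'$ is invariant under a regluing.}
By Lemma \ref{l:codim}, the flags on some edge $E$ are transversal at the generic point of
$Y'$. The group $\mathbb C^*$ acts by regluing on the open substack where they are
transversal, and preserves $\cX_\bq$, see (S4). Inside this substack, the closure of $Y'$
is a component of the complement of $\cX_\bq$ in its closure. Since $\mathbb C^*$ is
connected, it preserves this component.

\paragraph{3. The contradiction.}
By Theorem \ref{t:main}, $\rC^*X_n=X_{-n}$ for central $n$. So the central monomials are
regular and invertible along $Y'$, and $P(X^{-1})$ vanishes on $Y'$. By Step 2, so does
each of its homogeneous components with respect to the variables on $E$. But the component
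of degree zero is $1$. This proves i).

\medskip
By (S5) and \eqref{e:DTF}, on $\cA_{\G',\bS_M}$ one has $\rC^*A_j=A_j^{-1}p^*F^M_j$. The
cover is unramified at the puncture, so the pull-back of decorated local systems commutes
with $\rC$. Restricting to $\cA_{\G',\bS}$ and using i), we get
$\rC^*A_j=A_j^{-1}p^*F_j=\DT^*A_j$. This proves ii). \qed

\end{document}
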